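# On bi-Hamiltonian formulation of the central force problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A central force problem is shown to have a nontrivial bi-Hamiltonian formulation near an invariant torus if and only if its potential is one of Hénon's isochrones. We prove this for all algebraic potentials, for all perturbed Kepler potentials analytic at infinity, and for two further classes, with no assumption on the spectrum of the recursion operator. For the Kepler problem with an inverse square perturbation we give an explicit second symplectic form on the whole domain of negative energy.

## 1 Introduction

Magri's method [1] derives the first integrals of a dynamical system from a pair of compatible Poisson structures. Near a Liouville torus such a pair need not exist. By the work of Brouzet, Molino, Turiel and Fernandes [2, 3, 4], a non-degenerate system can have a recursion operator with a full set of independent real eigenvalues only if the graph of its Hamiltonian over the actions is a hypersurface of translation. Degenerate systems were studied in [5, 6]. Boualem and Brouzet [7] proved that the functions of the actions which pass this test form a meagre set.

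These results do not say which mechanical systems pass the test, because the actions are rarely elementary functions. Fernandes proposed the Kepler problem with an inverse square perturbation as a system that fails it. Grigoryev and Tsiganov [8] then found bi-Hamiltonian formulations of this very system in the domain of its action-angle variables. Tsiganov later obtained explicit invariant Poisson bivectors for the planar Kepler problem [9] and for homogeneous potentials [10]. We know of no classification of the central potentials that admit a compatible invariant bivector.

Consider, in the plane or in space, the vector field $X=P\,dH$ with canonical bivector $P$ and
$$H=\tfrac12|p|^2+V(r),\qquad r=|q|,$$
where $V$ is real analytic on an interval of the half-line $r>0$. A *second structure* is a smooth Poisson bivector $P'$ which is preserved by $X$ and satisfies $[P,P']=0$. Every bi-Hamiltonian formulation $X=P\,dH=P'dK$ provides one. We allow $P'$ to be degenerate.

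Let $\ell$ be the modulus of the angular momentum. We call $P'$ *trivial* if
$$P'dH=c\,P\,dH,\qquad P'd\ell=c\,P\,d\ell$$
with a constant $c$. Then $c$ is an eigenvalue of the recursion operator $N=P'P^{-1}$ of multiplicity at least four, because its generalized eigenspace is symplectic and contains an isotropic plane. So the spectrum of $N$ gives no first integral in the planar problem and at most one in the spatial problem.

A potential is *isochrone* if the curve $(r^2,r^2V)$ is an arc of a parabola [11, 12, 13]. Up to an additive constant, these are the potentials
$$V=\frac{\epsilon}{2r^2}+C_1r^2,\qquad V=\frac{\epsilon}{2r^2}+\frac{C_1\sqrt{C_2\pm r^2}}{r^2}.$$
Our aim is to show that the example of [8] is bi-Hamiltonian because it is isochrone, and that the converse holds in the following classes:

- **(a)** $V$ is an algebraic function.
- **(b)** $V=-1/r+\sum_{j\ge2}c_jr^{-j}$ for large $r$, with a convergent series.
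- **(c)** The squared epicyclic frequency $\kappa^2=V''+3V'/r$, continued along some path in $\mathbb C\setminus\{0\}$, has a zero.
- **(d)** As $r_0\to0$ or as $r_0\to\infty$, we have $V'(r_0)>0$ and $V'(r_0r)/V'(r_0)\to r^{\gamma-1}$ locally uniformly with all derivatives, where $\gamma>-2$ and $\gamma\ne-1,2$.

**Theorem.** *Let $\mathcal T$ be the invariant two-torus of a planar motion between two simple turning points, with $\ell\neq0$.*

1. *If $V$ is isochrone, then near $\mathcal T$ the field $X$ has a non-degenerate bi-Hamiltonian formulation whose recursion operator has as many independent real eigenvalues as there are degrees of freedom.*
2. *If $V$ is not isochrone and satisfies at least one of* (a)–(d)*, then every second structure on a tubular neighbourhood of $\mathcal T$ is trivial.*

For instance, $V=-1/r+\epsilon r^{-\gamma}$ with $\epsilon\ne0$ and real $\gamma\ne0,1,2$ has only trivial second structures, by (c). The same holds for the Plummer and Hernquist potentials by (a), and for the Yukawa potential by (c). By (d) it holds for the logarithmic and Navarro–Frenk–White potentials, and for every power law $r^\gamma/\gamma$ with $\gamma>-2$ except those of Newton and Hooke.

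Part 1 is the construction of [5, 8] applied to a known formula for the action. The new results are part 2 and the global formula (2.3).

## 2 Bi-Hamiltonian formulation of the central force problem

We use the actions $(J,\ell)$, where $J$ is the radial action, and denote the value of $H$ by $E$. In Hénon's variables $\xi=r^2$ and $Y=r^2V$,
$$J=F(E,\ell)=\frac1{2\pi}\int_{\xi_-}^{\xi_+}\sqrt{2(E\xi-Y)-\ell^2}\;\frac{d\xi}{\xi}.\tag{2.1}$$
The turning points are intersections of the curve $Y(\xi)$ with the line $Y=E\xi-\ell^2/2$. Circular orbits correspond to tangent lines, and $4Y''=\kappa^2$. A *branch* of $F$ is any analytic continuation of $F$ to complex values of $(E,\ell)$.

### 2.1 Isochrone potentials and the perturbed Kepler problem

For an isochrone potential $F=F_1(E)+F_2(\ell)$; see [13]. Let $M=q\times p$, and choose the third axis not parallel to $M$ on $\mathcal T$. In action-angle variables the canonical form
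$$\omega=dJ\wedge d\phi_1+d\ell\wedge d\phi_2+dM_3\wedge d\phi_3$$
is the sum of
$$\omega^{(1)}=dF_1\wedge d\phi_1,\qquad\omega^{(2)}=d\ell\wedge(d\phi_2+F_2'\,d\phi_1),\qquad\omega^{(3)}=dM_3\wedge d\phi_3 .$$
The last term is absent in the plane. These forms are single-valued near $\mathcal T$. Locally $\omega^{(2)}=d\ell\wedge d(\phi_2+F_2'\phi_1)$, so they split the phase space into symplectic planes. Hence, for any nowhere vanishing functions $f_i$, the form
$$\omega'=f_1(H)\,\omega^{(1)}+f_2(\ell)\,\omega^{(2)}+f_3(M_3)\,\omega^{(3)}\tag{2.2}$$
is symplectic. Its inverse $P'$ is compatible with $P$, and $X=P'dK$ with $K=\int f_1\,dH$. The eigenvalues of $N$ are $1/f_i$. This proves part 1.

For $V=-1/r+\epsilon/(2r^2)$ a suitable choice of the $f_i$ removes the singularities of the angles. Take $c>|\epsilon|$ and
$$f_1=c-\frac1{2H},\qquad f_2=c+\ell^2+\epsilon,\qquad f_3=c+M_3^2+\epsilon .$$
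Put $D=q\cdot p$ and $e^2=1+2H(\ell^2+\epsilon)$. Then $F_1=(-2H)^{-1/2}$ and $\phi_1=u-e\sin u$, where $e\cos u=1+2Hr$ and $e\sin u=\sqrt{-2H}\,D$. Therefore, modulo $dH$,
$$e^2d\phi_1=2H\sqrt{-2H}\,\big[(r-\ell^2-\epsilon)\,dD-D\,dr\big].$$
We also have $f_1-f_2=-e^2/(2H)$ and $(\ell^2-M_3^2)\,d\phi_3=M_1dM_2-M_2dM_1$. Thus (2.2) becomes
$$\omega'=(c+\ell^2+\epsilon)\,\omega+\frac{dH}{2H}\wedge\big[(r-\ell^2-\epsilon)\,dD-D\,dr\big]-dM_3\wedge(M_1dM_2-M_2dM_1).\tag{2.3}$$

This form is analytic on the whole domain $H<0$, so all the identities above hold there by continuation. It is non-degenerate since every $f_i$ is positive. We obtain a global bi-Hamiltonian formulation, with $K=cH-\frac12\log(-H)$, which includes the circular, equatorial and radial orbits.

### 2.2 Riccati equations for the recursion operator

Let $(x,y)$ be any complex affine coordinates in the $(E,\ell)$-plane with $F_{xx}\not\equiv0$. Consider the system
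$$s_y+t_x=0,\qquad t_y+st_x-ts_x=0,\qquad F_{yy}+sF_{xy}+tF_{xx}=0.\tag{2.4}$$
It describes a translation net on the graph of $F$, a classical object [14]. The slopes $dx/dy$ of the net have sum $s$ and product $t$. They may be complex or equal.

We need (2.4) in coordinates adapted to a curve $x=x_0(y)$. Put $h=x-x_0(y)$ and $k=x_0''$, and replace $(s,t)$ by $(s+2x_0',\ t+x_0's+x_0'^2)$. In the coordinates $(h,y)$ we get
$$s_y+t_h=-2k,\qquad t_y+st_h-ts_h=-ks,\qquad t=-\beta-\alpha s,$$
where
$$\alpha=\frac{F_{hy}}{F_{hh}},\qquad\beta=\frac{F_{yy}-kF_h}{F_{hh}}.$$
Eliminating $t$ gives
$$\begin{aligned}s_y-\alpha s_h&=\beta_h-2k+\alpha_hs,\\ \beta s_h-\alpha s_y&=\beta_y+(\alpha_y+\beta_h-k)s+\alpha_hs^2.\end{aligned}\tag{2.5}$$

Call $F$ *non-degenerate* if its Hessian determinant, which equals $F_{hh}^2(\beta-\alpha^2)$, is not identically zero. This is the Kolmogorov condition for $H(J,\ell)$. In this case (2.5) is a pair of Riccati equations
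$$hs_h=\mathcal P(s),\qquad s_y=\mathcal Q(s),$$
with $\mathcal P,\mathcal Q$ quadratic in $s$. We allow solutions with values in $\mathbb{CP}^1$. Every finite solution is a root of the quadratic polynomial
$$\mathcal K=\mathcal P_y-h\mathcal Q_h+\mathcal P_s\mathcal Q-\mathcal Q_s\mathcal P.\tag{2.6}$$
A non-degenerate $F$ is called *admissible* if (2.5) has a local solution for every choice of $(x,y)$ as above.

**Lemma 1.** *If $F$ is non-degenerate and a nontrivial second structure exists near $\mathcal T$, then $F$ is admissible.*

*Proof.* The reduction to the plane of actions follows the ideas of [3–6]. Since $(1+\varepsilon N)P$ is Poisson for all $\varepsilon$, expanding its inverse in $\varepsilon$ shows that the forms $\omega(N^j\cdot,\cdot)$ are closed.

Near $\mathcal T$ the flow translates the two angles with frequencies $\varpi_i(J,\ell)$ and fixes the other coordinates. Its differential at time $T$ is $1+TS$, where $S=\sum\partial_{\phi_i}\otimes d\varpi_i$ and $S^2=0$. So the matrix of $N$ along an orbit is $(1+TS)N(1-TS)$. This polynomial in $T$ is bounded, hence constant, and $[S,N]=0$.

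By non-degeneracy, the non-resonant tori are dense, and $\ker S=\{dJ=d\ell=0\}$ on a dense set. Therefore $N$ is invariant under the torus action, and $N^*$ preserves the span of $dJ$ and $d\ell$.

For $f=J,\ell,H$ the Hamiltonian field of $f$ preserves the closed forms $\omega(N^j\cdot,\cdot)$, so $N^{*j}df$ is closed. A closed combination of $dJ$ and $d\ell$ has coefficients depending only on $(J,\ell)$. Thus $N$ induces an operator field $L$ on the $(E,\ell)$-plane for which $L^{*j}dx$, $L^{*j}dy$ and $L^{*j}dF$ are closed.

If $L$ is scalar everywhere, closedness makes it constant, and $P'$ is trivial. So we may work on an open set where $L$ is not scalar, $F_{xx}\ne0$, and the Hessian of $F$ is invertible. Write
$$L^*dx=l_1dx+l_2dy,\qquad L^*dy=l_3dx+l_4dy,\qquad l_0=l_1-l_4 .$$
Then $\partial_yl_1=\partial_xl_2$ and $\partial_yl_3=\partial_xl_4$. With these relations, closedness of $L^{*2}dy$, $L^{*2}dx$ and $L^*dF$ reads
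$$\begin{aligned}l_3\partial_yl_0-l_0\partial_yl_3+l_2\partial_xl_3-l_3\partial_xl_2&=0,\\ l_2\partial_xl_0-l_0\partial_xl_2+l_2\partial_yl_3-l_3\partial_yl_2&=0,\\ l_3F_{yy}+l_0F_{xy}-l_2F_{xx}&=0.\end{aligned}$$
Where $l_3\ne0$, this is (2.4) for $s=l_0/l_3$ and $t=-l_2/l_3$. If $l_3\equiv0$, then $l_0\neq0$ and $l_2/l_0=F_{xy}/F_{xx}$. The second equation says that this ratio is independent of $x$, so $s\equiv\infty$ solves (2.5). ∎

**Lemma 2.** *Smooth solutions of (2.5) are analytic. They continue along any path on which the coefficients continue holomorphically. In particular, if $F$ is admissible, so are all its branches.*

*Proof.* On each ray from a given point, (2.5) restricts to an ordinary Riccati equation, which is the projectivization of a linear system. Integration along rays extends a solution holomorphically to any ball, centred at that point, in which the coefficients are holomorphic. The extension solves (2.5) by the identity theorem. The poles of the coefficients have complex codimension one, so a path of continuation can be moved off them. ∎

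### 2.3 Logarithmic singularities of the action

The action has a logarithmic singularity at an unstable circular orbit. We show that such a singularity is a strong obstruction, even if it lies on a complex branch.

**Lemma 3.** *Let $F=A+B\log h$, where $A$ and $B$ are holomorphic near a point of the curve $h=0$. Suppose that $B=b(y)h+O(h^2)$ and $bk\ne0$. Then $F$ is non-degenerate. If $F$ is admissible, there are constant vectors $v_1,v_2$ such that, modulo $B^3$, the level curves of $B$ are the translates of the curve $B=0$ by $v_1B+v_2B^2$.*

*Proof.* Put $\lambda=\log h$ and expand
$$F=a_0+h(b\lambda+a_1)+h^2(b_2\lambda+a_2)+\dots,$$
with coefficients depending on $y$. The function $\lambda$ is transcendental over the meromorphic germs in $(h,y)$. We may therefore treat it as an independent variable, with $h\partial_h$ acting as $h\partial_h+\partial_\lambda$. We have $\alpha=h\mu/b+O(h^2)$ and $\beta=h\nu/b+O(h^2)$, where
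$$\mu=b'\lambda+b'+a_1',\qquad\nu=a_0''-k(b\lambda+b+a_1).$$
In particular $\beta-\alpha^2\not\equiv0$. The coefficients of $\mathcal P$ and $\mathcal Q$ are power series in $h$, and at $h=0$ the system (2.5) reduces to
$$\begin{aligned}\nu s_\lambda&=(\nu-2kb)s+(\mu+b')s^2,\\ bs_y&=\mu s_\lambda+\nu-3kb+(\mu+b')s.\end{aligned}\tag{2.7}$$

At $h=s=0$ the polynomial (2.6) equals $k+(\nu-2kb)(\nu-3kb)/(b\nu)$, which is not identically zero. Hence any solution of (2.5) is $\infty$ or a root of a nonzero polynomial of degree at most two. So it is $\infty$ or a Laurent series in $h^{1/2}$ whose coefficients are algebraic in $\lambda$ over the meromorphic germs in $y$. Its value at $h=0$ solves (2.7).

*First order.* The value $s=0$ violates the second equation of (2.7). So $\sigma=1/s$ has a finite value $\sigma_0$ at $h=0$. Put
$$\zeta=\frac{b'}{kb},\qquad\Delta=\mu+\zeta\nu-b'.$$
Both are independent of $\lambda$. The first equation of (2.7) becomes
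$$\nu\,\partial_\lambda\sigma_0+(\nu-2kb)(\sigma_0-\zeta)+\Delta=0 .$$
The nonzero solutions of its homogeneous part are multiples of $e^{-\lambda}\nu^{-2}$ and are not algebraic. Therefore
$$\sigma_0=\zeta-\Delta\,\frac{\nu+kb}{\nu^2}.$$
The second equation of (2.7) is
$$b\,\partial_y\sigma_0=\mu\,\partial_\lambda\sigma_0-(\nu-3kb)\sigma_0^2-(\mu+b')\sigma_0 .$$
The only pole of order four at $\nu=0$ is $3k^3b^3\Delta^2\nu^{-4}$, so $\Delta=0$. What remains is $\zeta'=k\zeta^2$, which is equivalent to $\big((1/b)'/k\big)'=0$. Thus $1/b$ is an affine function of $x_0'$. In other words, there is a constant vector $v_1$ with $dB(v_1)=1$ along $h=0$.

*Second order.* Choose new affine coordinates with $\partial_x=v_1$, and take a solution of (2.5) in these coordinates. The new $h$ differs from the old one by a holomorphic unit, so the hypotheses persist, now with $b=1$. The first step gives $\sigma_0=0$ and $a_1'=\Delta=0$. Hence
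$$\alpha=O(h^2),\qquad\alpha_h=4h(b_2'\lambda+b_2'+a_2')+O(h^2).$$
Write $\sigma=h^{1/2}\sigma_{1/2}+h\sigma_1+\dots$. At order $h^{1/2}$ the second equation of (2.5) forces $\sigma_{1/2}$ to be a multiple of $e^{-3\lambda/2}\nu^{-2}$, so $\sigma_{1/2}=0$. At order $h$ the two equations give
$$\partial_y\sigma_1=0,\qquad\nu\,\partial_\lambda\sigma_1+2(\nu-k)\sigma_1+4(b_2'\lambda+b_2'+a_2')=0 .$$
The Puiseux expansion of the algebraic function $\sigma_1$ at $\lambda=\infty$ therefore has constant term $2b_2'/k$, and this term is independent of $y$. So $b_2=C+C'x_0'$ with constants $C,C'$. Inverting $B=h+b_2h^2+\dots$, we find
$$x=x_0(y-C'B^2)+B-CB^2+O(B^3),$$
as claimed. ∎

Consider a point of the complex curve $Y(\xi)$ with $\xi\ne0$ and $Y''\ne0$. A line close to the tangent there meets the curve in two nearby points. The integral (2.1) between them is a holomorphic function $J_0$, which vanishes to first order on the curve $E=E_0(\ell)$ of circular orbits. Up to sign, the germs $J_0$ at different points are continuations of one another.

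We say that $F$ *has a separatrix* if one of its branches has the form $A+CJ_0\log(E-E_0(\ell))$, with $A$ holomorphic and $C\neq0$ constant.

**Lemma 4.** *If $V$ is not isochrone and $F$ has a separatrix, then $F$ is non-degenerate and is not admissible.*

*Proof.* We compare Lemma 3 with the Birkhoff normal form, as in the proofs of Bertrand's theorem in [15, 13]. Inverting $J=J_0(E,\ell)$ gives
$$E=E_0(\ell)+\kappa J+\chi J^2+\dots,\qquad\chi=\frac{U''''}{16\kappa^2}-\frac{5(U''')^2}{48\kappa^4},$$
where $U$ is the effective potential. The angular frequency $\Omega=dE_0/d\ell$ satisfies $\Omega^2=V'/r$ and $\ell=r^2\Omega$. It is not constant, since $V$ is not harmonic. So $k\ne0$ at a generic point, and Lemma 3 gives non-degeneracy.

Suppose that $F$ is admissible. By Lemmas 2 and 3 there are complex constants $e_i$ such that
$$E=E_0(\ell+e_1J+e_3J^2)+e_0J+e_2J^2+O(J^3).$$
This means that
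$$\kappa=e_0+e_1\Omega,\qquad\chi=\frac{e_1^2}{2}\frac{d\Omega}{d\ell}+e_2+e_3\Omega.\tag{2.8}$$

Regard all quantities as functions of the radius $r$ of the circular orbit. Then
$$U'''=(\kappa^2)'-\frac{3\kappa^2}r,\qquad U''''=(\kappa^2)''-\frac{3(\kappa^2)'}r+\frac{15\kappa^2}{r^2}.$$
With $z=r\kappa'/\kappa$ and $w=\kappa/\Omega$ we obtain
$$24r^2\chi=3rz'-4z^2+18z,\qquad\frac{r\Omega'}\Omega=\frac{w^2-4}2,\qquad r^2\frac{d\Omega}{d\ell}=1-\frac4{w^2}.$$
The first relation in (2.8) yields
$$z=\frac{e_1(w^2-4)}{2w},\qquad rw'=-\frac{(w-e_1)(w^2-4)}2 .$$
The second relation then becomes
$$96\,r^2(e_2+e_3\Omega)=-\frac{e_1(w^2-4)}{w^2}\,\big(3w^3+e_1w^2-24w+20e_1\big).\tag{2.9}$$

There are three cases.

- If $e_0e_1\ne0$, take $w$ as the independent variable. The functions $\Omega=e_0/(w-e_1)$ and $\log r$ continue holomorphically to $w=0$. The right side of (2.9) has a double pole there, which is impossible.
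- If $e_1=0$, then $\kappa$ is constant. So $V$ is a harmonic potential plus an inverse square term, and it is isochrone.
- If $e_0=0$, then $w=e_1\neq0$ and $r^2\Omega$ is a multiple of $r^{w^2/2}$. The left side of (2.9) is a combination of non-constant powers of $r$, while the right side is the constant $-4(w^2-1)(w^2-4)$. So $w^2\in\{1,4\}$, and $V$ is Keplerian or harmonic.

Each case contradicts the hypotheses. ∎

### 2.4 Algebraic potentials, marginal orbits and power laws

We now prove part 2 of the theorem. Let $V$ be non-isochrone. By Lemma 1 it suffices to show that $F$ is non-degenerate and not admissible.

Fix a generic $\ell$ and lower $E$ from its value near $\mathcal T$ to the first critical value of $U$ between the turning points. This value belongs to a single non-degenerate critical point. If that point is a maximum, $F$ has a separatrix and Lemma 4 applies. If it is a minimum, $F$ is a branch of $J_0$. We assume the latter from now on.

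The integral (2.1) is a period on the double cover of the curve defined by the square root. Its cycle is the lift of an arc joining two turning points. We use the Picard–Lefschetz formula [16] in the following form: near a simple tangency with vanishing cycle $\delta$, the period over a cycle $\delta'$ is
$$A\pm\frac{\delta\cdot\delta'}{2\pi i}\,J_0\log(E-E_0),$$
with $A$ holomorphic. So $F$ has a separatrix as soon as a continuation of its cycle has nonzero intersection number with a vanishing cycle. Monodromy is used in a similar way in the modern proofs of Newton's theorem on ovals [17].

**Case (c).** At a zero of $Y''$ the function $E\xi-Y$ has, for a suitable $E$, a singularity $A_{n-1}$ with $n\ge3$. A generic nearby value of $E$ makes it a Morse function. Among its vanishing cycles there are two with intersection number $\pm1$, since the Dynkin diagram of $A_{n-1}$ is connected. Both periods are branches of $J_0$, so $F$ has a separatrix.

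**Case (a).** The points $(\xi,Y)$ lie on an irreducible algebraic curve of degree $n\ge2$. Remove its singular points, its points at infinity and its points with $\xi=0$. Periods continue along all paths of lines that meet the remaining curve in $n$ distinct points. Let $\delta$ be the vanishing cycle at a generic tangent, and label the ends of its arc by 1 and 2.

Suppose that $n\ge3$. The variety of ordered pairs of points of the curve is irreducible, so the monodromy acts doubly transitively on the $n$ intersection points. Hence $\delta$ continues to a cycle $\delta'$ lying over an arc with ends 2 and 3. Each interior crossing of the two arcs gives two intersections of the cycles, and the common end gives one. So $\delta\cdot\delta'$ is odd.

If $n=2$, the conic is not a parabola and has two points at infinity. Both are branch points of the double cover, and at least one has a finite slope $E_\infty$. When $E$ goes round $E_\infty$, one turning point goes round that branch point. The monodromy is the square of a Dehn twist along the lift $\delta_1$ of an arc joining these two points, and $\delta\cdot\delta_1$ is odd. It sends $\delta$ to $\delta'=\delta\pm2(\delta\cdot\delta_1)\delta_1$, and again $\delta\cdot\delta'\ne0$.

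In both cases $F$ has a separatrix.

**Case (d).** First let $V=r^\gamma/\gamma$, or $V=\log r$ if $\gamma=0$. Put $m=1+\gamma/2$ and $\xi=e^\tau$. Rational $m\ne1$ is covered by (a). For $m<1$, the substitution $\tau\to\tau/m+\text{const}$ turns (2.1) into the same integral with exponent $1/m$ and with energy proportional to $(-E)^{-m}$. So we may assume that $m=1$, or that $m>1$ is irrational.

Fix $\ell$. After a shift of $\tau$ and an affine change of $E$, the effective potential is
$$g(\tau)=e^{-\tau}+\frac{e^{(m-1)\tau}-1}{m-1},$$
which means $e^{-\tau}+\tau$ for $m=1$. Its critical points $\tau_j=2\pi ij/m$ are non-degenerate. The critical values are distinct and lie on a circle, or on a line if $m=1$.

Let $\Gamma$ be the image under $g$ of the segment $[\tau_0,\tau_1]$. It is an arch of a hypocycloid or a cycloid, and it meets that circle or line only at its ends. It is a simple arc, because the direction of
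$$\frac{d}{d\vartheta}g(i\vartheta)=-2e^{i(m/2-1)\vartheta}\sin\frac{m\vartheta}2$$
turns through the angle $\pi|1-2/m|\le\pi$.

Let $E$ run along $\Gamma$. The two turning points issue from $\tau_0$ and trace the two lifts of $\Gamma$. Since $\Gamma$ is simple, these lifts form an arc of integration with no other root on it. One lift is the segment and ends at $\tau_1$.

The other lift cannot escape to infinity, because $|g'|$ is bounded below wherever $g$ is bounded, outside small discs about the $\tau_j$. Nor can it end at $\tau_1$. If it did, $g$ would map the boundary of a bounded domain into a simple arc, contrary to the open mapping theorem. So it ends at a regular point. Thus exactly one turning point collides with a third root, the intersection number is $\pm1$, and $F$ has a separatrix. By Lemma 4, the action $F_\gamma$ of this potential is non-degenerate and not admissible.

For a general $V$ in class (d), the potentials
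$$\frac{V(r_0r)-V(r_0)}{r_0V'(r_0)}$$
converge with all derivatives to the one just considered, up to a constant. Their actions are affinely equivalent to branches of $F$. They converge with all derivatives to $F_\gamma$ on a small real disc of non-circular orbits. Hence $F$ is non-degenerate.

Suppose that $F$ is admissible. Fix affine coordinates, and choose the disc so that the coefficients of (2.5) for $F_\gamma$ are regular on it. By Lemma 2 the rescaled systems have solutions on the whole disc. Along a subsequence their values at the centre converge in $\mathbb{CP}^1$. Integrating along rays, we see that the solutions converge to a solution for $F_\gamma$. This makes $F_\gamma$ admissible, a contradiction.

### 2.5 Perturbed Kepler potentials analytic at infinity

In case (b) we use the singularity of the action at $E=0$ in place of a separatrix. Put $h=x=-2E$ and $y=\ell$, so that $k=0$. For large $y$ substitute $r=y^2/u$ in (2.1). Then expand the contour around the turning points to the circle $|u|=4$, picking up the residue at $u=0$. This gives
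$$F=h^{-1/2}+R(h,y),\qquad R=-y\,G(hy^2,y^{-2}),$$
where
$$G(\eta,\varepsilon)=\frac1{2\pi i}\oint_{|u|=4}\Big(1-\frac2u+\frac\eta{u^2}+2\sum_{j\ge2}c_j\varepsilon^{j-1}u^{j-2}\Big)^{1/2}\frac{du}u .$$
The function $G$ is holomorphic for $|\eta|<1$ and small $\varepsilon$, and
$$G=1+\sum_{n\ge1}G_n(\eta)\varepsilon^n,\qquad G_n=c_{n+1}\Pi_{n-1}(\eta)+\dots\tag{2.10}$$
Here $\Pi_j$ is the coefficient of $z^j$ in $(1-2z+\eta z^2)^{-1/2}$. The dots stand for a polynomial in $c_2,\dots,c_n$ without constant term. Note that $\Pi_j(0)>0$ for all $j$, and $\Pi_j'(0)<0$ for $j\ge2$.

Define
$$\begin{aligned}\rho&=R_{yy}(0,y)=-\sum_n2n(2n-1)\,G_n(0)\,y^{-2n-1},\\ \theta&=R_{hy}(0,y)=\sum_n(2n-3)\,G_n'(0)\,y^{2-2n}.\end{aligned}$$
The function $\rho$ is odd and $\theta$ is even. Since $V$ is not the Kepler potential, (2.10) shows that $\rho\not\equiv0$. So $\rho'/\rho$ behaves at infinity like a nonzero multiple of $1/y$, and it is not constant.

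We have $\alpha=\frac43h^{5/2}R_{hy}+O(h^5)$ and $\beta=\frac43h^{5/2}R_{yy}+O(h^5)$. Hence $F$ is non-degenerate, and (2.5) takes the form
$$\begin{aligned}hs_h&=\Big(h\frac{\rho'}\rho+O(h^2)\Big)+\Big(\frac52+O(h)\Big)s+\Big(\frac{5\theta}{2\rho}+O(h)\Big)s^2,\\ s_y&=\mathcal Q(s),\end{aligned}\tag{2.11}$$
where all coefficients of $\mathcal Q$ are $O(h^{3/2})$. The constant term of (2.6) is $h(\rho'/\rho)'+O(h^{3/2})$, which is not zero.

Suppose that $F$ is admissible. Then a solution $s$ is $\infty$ or a Puiseux series in $h$. By the second equation of (2.11), its value $s_0\in\mathbb{CP}^1$ at $h=0$ does not depend on $y$. There are three possibilities.

- If $s_0=0$, the first equation gives $s=-\frac23h\rho'/\rho+o(h)$. The second then makes $\rho'/\rho$ constant, which is false.
- If $s_0\ne0,\infty$, the first equation gives $\rho+s_0\theta=0$. By parity $\rho=0$, which is false.
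- If $s_0=\infty$, the first equation, written for $1/s$, gives $\theta=0$.

So $G_n'(0)=0$ for all $n$. By (2.10) these conditions determine $c_4,c_5,\dots$ recursively from $c_2$ and $c_3$. The isochrone potential
$$\frac{c_2-\sqrt{r^2-2c_3}}{r^2}=-\frac1r+\frac{c_2}{r^2}+\frac{c_3}{r^3}+\dots$$
satisfies the same conditions, since its action has $F_{E\ell}=0$. Hence it coincides with $V$. This contradiction completes the proof of the theorem. ∎

## 3 Conclusion

Both [4] and [8] state that the graph of the perturbed Kepler Hamiltonian is not a hypersurface of translation, and [8] explains the second structure by the degeneracy of the spatial problem. In fact the graph is a hypersurface of translation. In the usual actions $(J_r,J_\theta,J_\phi)$ it has the parametrization
$$(J_r,J_\theta,J_\phi,H)=\Big(u_1,0,0,-\frac1{2u_1^2}\Big)+\Big(-\sqrt{u_2^2+\epsilon},\,u_2,0,0\Big)+(0,-u_3,u_3,0).$$
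Moreover, for $\epsilon\ne0$ the planar problem satisfies the Kolmogorov condition and is still bi-Hamiltonian. So the example agrees with the Fernandes theorem, and the property responsible for the second structure is isochrony.

Part 2 of our theorem supplies the physical counterexamples sought in [4]. The method also applies to other rotationally invariant Hamiltonians, since Lemmas 1–3 use only the torus action and the function $F(E,\ell)$. Take the bound timelike geodesics of the Schwarzschild metric of unit mass, parametrized by Schwarzschild time. Their action has a separatrix at the unstable circular orbits $4<r<6$, where
$$\Omega^2=r^{-3},\qquad\kappa^2=\Omega^2(1-6/r).$$
The first relation in (2.8) fails, because $\kappa$ is branched at $r=6$ and $\Omega$ is not. So this system too has only trivial second structures.

We have not proved part 2 for an arbitrary analytic potential. A non-isochrone exception would have to lie outside all four classes (a)–(d), and no branch of its radial action could have a separatrix. We do not know whether one exists.
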